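\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ch}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[Projections onto Chambers]{Projections onto the Chambers of a
Reflection Arrangement: A Proof by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drton and Klivans showed that, in types $A_n$, $B_n$ and $D_n$, the
coefficients of the characteristic polynomial of a reflection arrangement
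count the points of a generic orbit by the dimension of the face of the
fundamental chamber onto which they project.  We prove this by one double
count, valid for every finite reflection group and every choice of weights.
The geometric input is that the nearest point of a convex set can be
recognized locally, and the characteristic polynomial enters only through
its definition.  Separately, we give an explicit bijection that matches
projection dimensions with dimensions of fixed spaces.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Least squares estimation under order restrictions replaces an observation
$x\in\R^n$ by the nearest point $\pi_\Ch(x)$ of a polyhedral cone $\Ch$.
Exactly one face of $\Ch$ has this point in its relative interior, and the
projection is called \emph{$k$-dimensional} when that face has dimension
$k$.  The null distributions of the associated tests are governed by the
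\emph{projection volumes} $\nu_k$, where $\nu_k$ is the probability that a
uniformly distributed unit vector has $k$-dimensional projection; see
\cite{RWD}.  For cones that come from reflection groups, Drton and Klivans
\cite{DK} reduced the computation of $\nu_k$ to a counting problem.

\begin{problem}
\label{prob:count}
Let $\Ch$ be a fundamental chamber of a finite reflection group $\W$.  Given
$x$, for how many $g\in\W$ is $\pi_\Ch(gx)$ $k$-dimensional?
\end{problem}

\begin{example}
\label{ex:A2}
Let $\W$ permute the coordinates of $\R^3$, and let
$\Ch=\{z_1\le z_2\le z_3\}$.  The point $x=(0,2,10)$ is its own projection.
The points $(0,10,2)$, $(2,0,10)$ and $(2,10,0)$ project to $(0,6,6)$,
$(1,1,10)$ and $(2,5,5)$, and the other two points of the orbit project to
$(4,4,4)$.  The dimensions $3$, $2$, $1$ thus occur $1$, $3$, $2$ times.  The
three mirrors have characteristic polynomial $t^3-3t^2+2t$. \qed
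\end{example}

The purpose of this paper is to give a short proof of the general answer.

\begin{theorem}
\label{thm:main}
Let $\W$ be a finite reflection group acting on $\R^n$, let $\Ch$ be a
fundamental chamber, and let $\chi(t)=\sum_k a_kt^k$ be the characteristic
polynomial of the arrangement of mirrors.  If $x$ is generic, then
$\pi_\Ch(gx)$ is $k$-dimensional for exactly $|a_k|$ elements $g\in\W$.
\end{theorem}

The non-generic points form a finite union of hyperplanes, specified in
Section~\ref{sec:arr}.  As each $g$ preserves the measure on the unit sphere,
averaging over $x$ gives the projection volumes.

\begin{corollary}
\label{cor:volumes}
The projection volumes of $\Ch$ are $\nu_k=|a_k|/|\W|$.
\end{corollary}

For types $A_n$, $B_n$ and $D_n$, Theorem~\ref{thm:main} is the main result
of Drton and Klivans \cite[Theorem~4]{DK}.  They argue type by type, using
weighted projections, and conjecture the general case.  We also obtain their
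weighted statement, for all groups, in Theorem~\ref{thm:weighted}.  Type
$A_n$ goes back to Miles \cite{Miles}, and the bottom coefficient to
De Concini, Procesi and Stembridge \cite{DCP} and Denham \cite{Denham}.
Corollary~\ref{cor:volumes} was proved for all groups by Klivans and Swartz
\cite{KS}; see also Bibikov and Zhgoon \cite{BZ1}.  Theorem~\ref{thm:main}
itself was proved, in a form valid for all real arrangements, by Lofano and
Paolini \cite[Corollary~5.13]{LP} with discrete Morse theory, and again by
Kabluchko \cite{Kab}.

The simplest earlier proofs that we know are the two given by Backman,
Manecke and Sanyal \cite[Section~3]{BMS}.  The first shows that the
indicator function of the set of points with $k$-dimensional projection is,
modulo null sets, a valuation on cones.  This gives a deletion--restriction
recurrence for arrangements in arbitrary subspaces, which is then matched
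with the recurrence for $\chi$.  The second, like the proofs in \cite{KS}
and \cite{Kab}, fixes a flat $Y$ and counts the projections that land in a
face spanning $Y$.  This is the problem of the bottom coefficient for the
subarrangement $\A_Y$ of hyperplanes containing $Y$.  Each paper solves it
with a further tool: angle sums of zonotopes in \cite{KS}, region counts for
generic hyperplane sections in \cite{Kab}, and the Euler map and polarity for
indicator functions of cones in \cite{BMS}.

Our observation is that this problem can be skipped.  If the span of the face
is required only to \emph{contain} $Y$, then there is exactly one projection
for each chamber of $\A_Y$ (Lemma~\ref{lem:key}), and these cumulative counts
determine the individual ones.  The resulting proof uses no valuations,
normal cones or deletion--restriction, and no theorem about $\chi$.  It
quotes two textbook facts on reflection groups, stated in
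Section~\ref{sec:groups}.  The closest relative of Lemma~\ref{lem:key} that
we know is the compatibility with subarrangements by which Lofano and Paolini
\cite{LP} deduce Brieskorn's Lemma from their minimal complex.  We have not
seen it used to prove Theorem~\ref{thm:main}.

\section{Reflection Arrangements}
\label{sec:reflect}

This section fixes notation.  A general reference is \cite{Humphreys}.

\subsection{Hyperplane Arrangements}
\label{sec:arr}

Let $\A$ be a finite set of linear hyperplanes in $\R^n$.  Its
\emph{chambers} are the closures of the components of
$\R^n\setminus\bigcup\A$, so each chamber is cut out by one weak inequality
per hyperplane.  Its \emph{flats} are the intersections of subsets of $\A$,
including $\R^n$.  Throughout, $X$ and $Y$ denote flats, and
$\A_Y=\{H\in\A: H\supseteq Y\}$.  The M\"obius function and the
characteristic polynomial are defined by
\begin{equation}
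\label{eq:mobius}
\sum_{X\supseteq Y}\mu(X)=
\begin{cases}1&\text{if } Y=\R^n,\\ 0&\text{otherwise,}\end{cases}
\qquad\qquad
\chi(t)=\sum_X\mu(X)\,t^{\dim X}.
\end{equation}
The \emph{support} $\supp(p)$ of a point $p$ is the intersection of the
hyperplanes of $\A$ through $p$.  If $p$ lies in a chamber $C$, then the face
of $C$ with $p$ in its relative interior is $C\cap\supp(p)$.  This face
contains a neighborhood of $p$ in $\supp(p)$, because the remaining
inequalities are strict at $p$.  Its dimension is therefore $\dim\supp(p)$.

Fix any inner product on $\R^n$, and write $\pi_K(x)$ for the point of a
closed convex set $K$ nearest to $x$.  A local minimum of a convex function
is global, so for $p\in K$,
\begin{equation}
\label{eq:local}
p=\pi_K(x)\iff p\text{ is nearest to $x$ within some neighborhood of $p$ in $K$.}
\end{equation}
Applying this with $K=\supp(p)$, we find that for a chamber $C$,
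\begin{equation}
\label{eq:flat}
p=\pi_C(x)\quad\Longrightarrow\quad p=\pi_{\supp(p)}(x).
\end{equation}

We call $x$ \emph{generic} if $\supp(\pi_X(x))=X$ for every flat $X$.  This
excludes only the finitely many hyperplanes $(X\cap H)+X^\perp$, where
$H\in\A$ and $X\not\subseteq H$.  The same exceptional set appears in
\cite{BMS}.

\begin{example}
It is not enough for $x$ to avoid the hyperplanes of $\A$.  In the setting of
Example~\ref{ex:A2}, the point $(1,2,3)$ is not generic, since its projection
onto $\{z_1=z_3\}$ is $(2,2,2)$.  Its orbit gives the counts $1$, $2$, $3$ in
place of $1$, $3$, $2$. \qed
\end{example}

\subsection{Reflection Groups}
\label{sec:groups}

A finite reflection group $\W$ is a finite group generated by reflections of
$\R^n$ that are orthogonal for the standard inner product.  Its arrangement
$\A$ consists of the mirrors of all reflections in $\W$, and any chamber may
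serve as the fundamental one.  We use the following two facts
\cite[Section~1.12]{Humphreys}.
\begin{itemize}
\item[(R1)] The group $\W$ permutes the chambers simply transitively.
\item[(R2)] For any $U\subseteq\R^n$, the subgroup $\W_U$ fixing $U$
pointwise is generated by the reflections that it contains.
\end{itemize}
By (R2), $\W_Y$ is a reflection group with arrangement $\A_Y$.  Hence $\A_Y$
has $|\W_Y|$ chambers, by (R1).  Moreover, the fixed space $\Fix(g)$ of any
$g\in\W$ is a flat.  Indeed, (R2) writes $g$ as a product of reflections
whose mirrors contain $\Fix(g)$.  The intersection of these mirrors is fixed
pointwise by $g$, so it equals $\Fix(g)$.

\section{Main Results}
\label{sec:main}

In Lemma~\ref{lem:key} and Theorem~\ref{thm:flats}, projections and
genericity refer to an arbitrary inner product, which need not be invariant
under the group.

\subsection{Chambers of a Subarrangement}

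\begin{lemma}
\label{lem:key}
Let $x$ be generic for an arrangement $\A$, and let $Y$ be a flat.  Each
chamber $D$ of $\A_Y$ contains exactly one chamber $C$ of $\A$ with
$\supp(\pi_C(x))\supseteq Y$.
\end{lemma}

\begin{proof}
Consider a point $p\in D$ with $\supp(p)\supseteq Y$.  It lies strictly on
one side of each hyperplane of $\A\setminus\A_Y$.  Intersecting $D$ with the
corresponding closed half-spaces gives the only chamber $C_p$ of $\A$ with
$p\in C_p\subseteq D$.  As $C_p$ and $D$ coincide near $p$, \eqref{eq:local}
shows that
\begin{equation}
\label{eq:same}
p=\pi_{C_p}(x)\iff p=\pi_D(x).
\end{equation}

Now let $q=\pi_D(x)$.  By \eqref{eq:flat}, applied to $\A_Y$, we have
$q=\pi_X(x)$ for a flat $X\supseteq Y$, and $\supp(q)=X$ because $x$ is
generic.  By \eqref{eq:same}, the chamber $C_q$ has the required property.
Conversely, if $C\subseteq D$ has this property and $p=\pi_C(x)$, then
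$C=C_p$, and \eqref{eq:same} gives $p=q$.
\end{proof}

\begin{example}
In Example~\ref{ex:A2}, take $Y=\{z_1=z_3\}$.  The chambers of $\A_Y$ are two
half-spaces, whose points nearest to $x=(0,2,10)$ are $x$ and $(5,2,5)$.
These points select the chambers $\{z_1\le z_2\le z_3\}$ and
$\{z_2\le z_3\le z_1\}$. \qed
\end{example}

\subsection{The Double Count}

\begin{theorem}
\label{thm:flats}
Let $\A$ be the arrangement of a finite reflection group $\W$, and let $x$ be
generic.  For every flat $X$, the number $m(X)$ of chambers $C$ with
$\supp(\pi_C(x))=X$ equals $(-1)^{n-\dim X}\mu(X)$.  Consequently,
$\pi_C(x)$ is $k$-dimensional for exactly $|a_k|$ chambers $C$.
\end{theorem}

\begin{proof}
Let $f(X)$ be the number of $g\in\W$ with $\Fix(g)=X$.  By
Lemma~\ref{lem:key} and Section~\ref{sec:groups}, every flat $Y$ satisfies
\begin{equation}
\label{eq:count}
\sum_{X\supseteq Y}m(X)=\#\{\text{chambers of }\A_Y\}=|\W_Y|
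=\sum_{X\supseteq Y}f(X).
\end{equation}
This system is triangular with respect to inclusion, so $m=f$.

The eigenvalues of an orthogonal map $g$ are $1$, $-1$, and conjugate pairs
with product $1$, so $\det g=(-1)^{n-\dim\Fix(g)}$.  Therefore
\begin{equation}
\label{eq:det}
\sum_{X\supseteq Y}(-1)^{n-\dim X}m(X)=\sum_{g\in\W_Y}\det g.
\end{equation}
The right-hand side is $1$ if $Y=\R^n$.  Otherwise it is $0$, since $\W_Y$
contains a reflection, and multiplication by it reverses every sign.  This is
the recursion \eqref{eq:mobius} that defines $\mu$, which proves the first
claim.  The second follows by summing over the flats of dimension $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\pi_\Ch(gx)=g\,\pi_{g^{-1}\Ch}(x)$, and $g$ carries the faces of
$g^{-1}\Ch$ to faces of $\Ch$ of the same dimension.  By (R1), $g^{-1}\Ch$
runs once through all chambers.  Now apply Theorem~\ref{thm:flats}.
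\end{proof}

\begin{remark}
Computing $\mu$ from determinants as in \eqref{eq:det} is a classical device;
see Orlik and Solomon \cite{OS}.  One can instead quote Zaslavsky's theorem
\cite{Zas} that a real arrangement in $\R^n$ has $(-1)^n\chi(-1)$ chambers.
For $\A_Y$, this number is $\sum_{X\supseteq Y}(-1)^{n-\dim X}\mu(X)$.  The
first equality in \eqref{eq:count} then gives $m(X)=(-1)^{n-\dim X}\mu(X)$
at once, for every arrangement $\A$, in agreement with \cite{LP,Kab,BMS}.
\end{remark}

\subsection{Weighted Projections}

For an inner product $\omega$ on $\R^n$, write $\pi_K(x;\omega)$ for the
corresponding projection, and define the inner product $g\omega$ by
$(g\omega)(u,v)=\omega(g^{-1}u,g^{-1}v)$.  If
$\omega(u,v)=\sum_i\omega_iu_iv_i$ and $g$ is a signed permutation, then
$g\omega$ is obtained by moving each weight along with its coordinate.  The
next statement thus includes \cite[Theorem~18]{DK}, which treats such weights
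in types $A_n$ and $B_n$.

\begin{theorem}
\label{thm:weighted}
In the setting of Theorem~\ref{thm:main}, let $\omega$ be any inner product
and let $x$ be generic with respect to $\omega$.  Then $\pi_\Ch(gx;g\omega)$
is $k$-dimensional for exactly $|a_k|$ elements $g\in\W$.
\end{theorem}

\begin{proof}
The map $g$ is an isometry from $(\R^n,\omega)$ to $(\R^n,g\omega)$, so
$\pi_\Ch(gx;g\omega)=g\,\pi_{g^{-1}\Ch}(x;\omega)$.  Apply
Theorem~\ref{thm:flats} as before.
\end{proof}

\section{Fixed Spaces}
\label{sec:bijection}

The proofs above are complete and do not depend on this section.  The
equality $m=f$ says that two partitions of $\W$, by projection dimension and
by dimension of the fixed space, have blocks of the same sizes.  Drton and
Klivans asked for a bijection between them \cite[Remark~22]{DK}, and we close
by writing one down.  Here all projections use the standard inner product
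$(\cdot,\cdot)$.

Let $x$ be generic.  For $g\in\W$ and $0\le s<1$, put
\[
y_g(s)=(1-s)(g-sI)^{-1}x .
\]
This is a rational function of $s$, and $y_g(0)=g^{-1}x$ lies on no mirror.
Hence $y_g(s)$ meets the mirrors for only finitely many $s$, and it stays in
the interior of one chamber $C(g)$ for all $s$ close enough to $1$.

\begin{proposition}
\label{prop:bijection}
The map $g\mapsto C(g)$ is a bijection from $\W$ to the set of chambers, and
$\pi_{C(g)}(x)=\pi_{\Fix(g)}(x)$.  Thus the rule $\beta(g)C(g)=\Ch$ defines a
permutation $\beta$ of $\W$ such that $\pi_\Ch(\beta(g)x)$ has dimension
$\dim\Fix(g)$.
\end{proposition}

\begin{proof}
We need the standard inequality
\begin{equation}
\label{eq:rearr}
(wu,v)\le(u,v)\qquad\text{for $w\in\W$ and $u,v$ in a common chamber.}
\end{equation}
By continuity, it suffices to check it for interior points $u,v$.  If $w$
maximizes $(wu,v)$, then no mirror separates $wu$ from $v$, since reflecting
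in it would increase the inner product.  So $w$ is the identity, by (R1).

Take $s$ close to $1$.  The point $y=y_g(s)$ satisfies $gy=(1-s)x+sy$.  If
$C(g)=C(h)$ and $z=y_h(s)$, then \eqref{eq:rearr} with $w=h^{-1}g$ gives
\[
\|y-z\|\le\|gy-hz\|=s\,\|y-z\| .
\]
So $y=z$ and $gy=hy$.  As $y$ is interior to a chamber, $g=h$.  The map is
therefore injective, and by (R1) it is bijective.

The operator $(1-s)(g-sI)^{-1}$ is the identity on $\Fix(g)$.  On
$\Fix(g)^\perp$, where $g-I$ is invertible, it tends to $0$ as $s\to1$.
Hence $y$ tends to $p=\pi_{\Fix(g)}(x)$, and $p\in C(g)$.  For $v\in C(g)$,
inequality \eqref{eq:rearr} gives
\[
(1-s)(x-y,v)=(gy-y,v)\le0,
\]
so $(x-p,v)\le0$.  Since $(x-p,p)=0$, we obtain $(x-p,v-p)\le0$ for all
$v\in C(g)$, which means that $p=\pi_{C(g)}(x)$.  Finally,
$\supp(p)=\Fix(g)$ because $x$ is generic, and
$\pi_\Ch(\beta(g)x)=\beta(g)p$.
\end{proof}

\begin{remark}
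The operators $g-sI$ are borrowed from the tilings of Meinrenken \cite{Mei},
which grew out of a theorem of Waldspurger \cite{Wal}; see also the fixed
point proofs of Bibikov and Zhgoon \cite{BZ2}.  A correspondence of the above
kind is implicit in the way \cite{BZ1} applies Waldspurger's theorem to the
subgroups $\W_Y$.  Proposition~\ref{prop:bijection} adds a single formula for
all flats and a direct verification.
\end{remark}

\begin{thebibliography}{RWD88}

\bibitem[BMS21]{BMS}
S.~Backman, S.~Manecke, and R.~Sanyal, \emph{Fan valuations and spherical
intrinsic volumes}, arXiv:2106.06407.

\bibitem[BZ09a]{BZ1}
P.~V. Bibikov and V.~S. Zhgoon, \emph{Angle measures of some cones associated
with finite reflection groups}, J. Lie Theory \textbf{19} (2009), 767--769.

\bibitem[BZ09b]{BZ2}
P.~V. Bibikov and V.~S. Zhgoon, \emph{On tilings defined by discrete
reflection groups}, arXiv:0911.3919.

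\bibitem[DCP06]{DCP}
C.~De Concini and C.~Procesi, \emph{A curious identity and the volume of the
root spherical simplex}, with an appendix by J.~R. Stembridge, Rend. Lincei
Mat. Appl. \textbf{17} (2006), 155--165.

\bibitem[Den08]{Denham}
G.~Denham, \emph{A note on De Concini and Procesi's curious identity}, Rend.
Lincei Mat. Appl. \textbf{19} (2008), 59--63.

\bibitem[DK10]{DK}
M.~Drton and C.~J. Klivans, \emph{A geometric interpretation of the
characteristic polynomial of reflection arrangements}, Proc. Amer. Math. Soc.
\textbf{138} (2010), 2873--2887.  Statements are numbered as in
arXiv:0906.2208.

\bibitem[Hum90]{Humphreys}
J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge
Studies in Advanced Mathematics, vol.~29, Cambridge University Press, 1990.

\bibitem[Kab20]{Kab}
Z.~Kabluchko, \emph{An identity for the coefficients of characteristic
polynomials of hyperplane arrangements}, arXiv:2008.06719.

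\bibitem[KS11]{KS}
C.~J. Klivans and E.~Swartz, \emph{Projection volumes of hyperplane
arrangements}, Discrete Comput. Geom. \textbf{46} (2011), 417--426.

\bibitem[LP21]{LP}
D.~Lofano and G.~Paolini, \emph{Euclidean matchings and minimality of
hyperplane arrangements}, Discrete Math. \textbf{344} (2021), 112232.

\bibitem[Mei08]{Mei}
E.~Meinrenken, \emph{Tilings defined by affine Weyl groups}, arXiv:0811.3880.

\bibitem[Mil59]{Miles}
R.~E. Miles, \emph{The complete amalgamation into blocks, by weighted means,
of a finite set of real numbers}, Biometrika \textbf{46} (1959), 317--327.

\bibitem[OS80]{OS}
P.~Orlik and L.~Solomon, \emph{Unitary reflection groups and cohomology},
Invent. Math. \textbf{59} (1980), 77--94.

\bibitem[RWD88]{RWD}
T.~Robertson, F.~T. Wright, and R.~L. Dykstra, \emph{Order restricted
statistical inference}, Wiley, 1988.

\bibitem[Wal07]{Wal}
J.-L. Waldspurger, \emph{Une remarque sur les syst\`emes de racines}, J. Lie
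Theory \textbf{17} (2007), 597--603.

\bibitem[Zas75]{Zas}
T.~Zaslavsky, \emph{Facing up to arrangements: face-count formulas for
partitions of space by hyperplanes}, Mem. Amer. Math. Soc. \textbf{1} (1975),
no.~154.

\end{thebibliography}

\end{document}
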